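\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Sch}{\mathbb{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bfseries Completeness of Gra\ss mannian Yangian Invariants\\ in $\mathcal N=4$ SYM\par}
\vspace{8mm}
\textbf{Abstract}\vspace{4mm}\par
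\begin{minipage}{14.7cm}
We solve the monodromy eigenproblem for $\mathfrak{gl}(4|4)$ Yangian invariants at generic momentum twistors, for any number of particles and any helicity degree, without making an ansatz. For vanishing, for small and for non-resonant spectral parameters, every solution is a Gra\ss mannian integral over a closed contour in a single positroid cell, and the solution determines the homology class of the contour. In the non-resonant case the number of independent solutions is an Euler characteristic.
\end{minipage}
\end{center}

\section{Introduction}

The integrability of planar $\mathcal N=4$ super Yang-Mills (SYM) theory is visible in its tree-level amplitudes as a Yangian symmetry \cite{DHP}. A large supply of invariants of this symmetry comes from contour integrals over Gra\ss mannians \cite{ACCK,MS}, which are organized by positroid cells and on-shell diagrams \cite{Postnikov,ABCGPT}. These invariants admit deformations by spectral parameters \cite{FLMPS,BBR}, and they can be characterized as eigenvectors of a spin chain monodromy \cite{CDK,FKKS}. On this basis Kanning, \L ukowski and Staudacher \cite{KLS}, and independently Broedel, de Leeuw and Rosso \cite{BdLR}, constructed a formal deformed invariant for each permutation. For the top cell it can be written as a deformed Gra\ss mannian integral \cite{BHLY,FLS}, and particular contours were investigated in \cite{FLS,KS}.

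These constructions produce solutions, but they do not show that all solutions have been found. The closest results in this direction are due to Drummond and Ferro \cite{DF} and to Korchemsky and Sokatchev \cite{KoSo}. They start from an undeformed Gra\ss mannian integral with an arbitrary density and show that the symmetry fixes the density. In \cite{DF} this starting point is derived up to N$^4$MHV degree, assuming that a Fourier transform exists, and is conjectured in general. Both arguments operate on the integrand and leave the contour open, so they do not compute the solution space. That this space is subtle became clear with the discovery of elliptic Yangian invariants \cite{elliptic}, which are not algebraic and hence are not sums of residues at points. The analogous counting problem for products of two-dimensional representations of quantum affine $\mathfrak{sl}(2)$ was recently studied in \cite{GM}, where upper and lower bounds were obtained.

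In this paper we determine the solution space of the monodromy eigenproblem of \cite{KLS} near a generic configuration of momentum twistors. We show that it is the middle homology of an explicit affine variety. Thus every invariant is a Gra\ss mannian integral, and every linear relation between these integrals comes from a homology between contours. The result covers the undeformed theory, all small deformations and all non-resonant deformations. At NMHV level it is essentially the classical theory of Aomoto-Gelfand hypergeometric functions \cite{AK}, whose relevance was pointed out in \cite{FLS}. For general helicity degree it is, to our knowledge, new.

Our method borrows from several sources. We turn the level-one generators into a $\cD$-module on the Gra\ss mannian which is a relative of the module of Poisson traces of Etingof and Schedler \cite{ES}. The relevant Poisson geometry is due to Goodearl and Yakimov \cite{GY}. The strategy of identifying all solutions of a differential system with cycles follows Huang, Lian and Zhu \cite{HLZ}.

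The plan is as follows. In section~\ref{sec:details} we state the result and analyze the level-one equations on the Gra\ss mannian. In section~\ref{sec:twistor} we return to twistor space and complete the proof. Section~\ref{sec:examples} contains examples, and section~\ref{sec:summary} lists what remains open. Two computations are deferred to the appendices.

\section{Details of Classification}\label{sec:details}

\subsection{Introductory Remarks}

Fix $m\geq2$ and $1\leq k\leq n-m$. We use supertwistors $W_i=(Z_i|\eta_i)\in\C^{m|m}$ with $i=1,\dots,n$, and write $\partial_{iA}=\partial/\partial W_i^A$ and $E_{ij}=\sum_AW_i^A\partial_{jA}$. For $m=4$ the $W_i$ are the momentum twistors of an N$^k$MHV amplitude. The Yangian acts on them in the same way as on ordinary twistors \cite{DF0}. The monodromy is the ordinary matrix product
\begin{equation}\label{mono}
T(u)=L_1(u)\cdots L_n(u)=1+\sum_{r\geq1}u^{-r}T^{(r)}\,,\qquad
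L_i(u)_{AB}=\delta_{AB}+\frac{\partial_{iA}W_i^B}{u-v_i}\,.
\end{equation}
This operator ordering absorbs the grading signs, and $(u-v_i)L_i(u)$ is the Lax operator $\mathcal L(u+1,v_i)$ of \cite{KLS}. We wish to solve
\begin{equation}\label{problem}
T_{AB}(u)\Psi=\delta_{AB}\Lambda(u)\Psi\,,\qquad E_{ii}\Psi=\fs_i\Psi\,,\qquad
\Lambda(u)=1+\frac{n-k}{u}+\dots\,.
\end{equation}
The displayed coefficient of $\Lambda$ fixes the degree of $\Psi$ in $\eta$ to be $mk$. The remaining coefficients and the representation labels $\fs_i$ are arbitrary. We allow $\Psi$ to be any formal power series in $Z-Z^\circ$ and $\eta$, where $Z^\circ$ is a generic configuration. This includes all functions holomorphic near $Z^\circ$. All solutions of \eqref{problem} lie in the space $\cV$ of such series defined by the weaker conditions
\begin{equation}\label{weak}
T^{(1)}_{AB}\Psi=(n-k)\delta_{AB}\Psi\,,\qquad T^{(2)}_{AB}\Psi=0\quad\text{for}\quad A\neq B\,.
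\end{equation}

Let us recall what we need about the Gra\ss mannian $G=G(k,n)$, see \cite{KLSp,Lam}. A point is represented by a $k\times n$ matrix $C=(c_{ai})$ with minors $p_I$. Column labels, and the labels of the $v_i$, are periodic modulo $n$. Let $f(i)$ be the least $j\geq i$ such that column $i$ lies in the span of columns $i+1,\dots,j$. Then $f$ is a bijection of $\Z$ with $f(i+n)=f(i)+n$ and $i\leq f(i)\leq i+n$, called a bounded affine permutation. The points with a given $f$ form the open positroid variety, or cell, $\Pi_f$. It is smooth, irreducible and affine, and its closure $\overline\Pi_f$ is normal. Its codimension $\ell(f)$ is the number of inversions, i.e.\ of pairs $(i,j)$ with $1\leq i\leq n$, $i<j$ and $f(i)>f(j)$. The closure order is the Bruhat order, in which the bounded permutations form a lower ideal. The top cell has $f(i)=i+k$. On $\Pi_f$ the lexicographically first basis among the columns $r,r+1,\dots$ is
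\begin{equation}\label{necklace}
I_r(f)=\{f(j):j<r\leq f(j)\}\,,\qquad I_{r+1}=(I_r\cup\{f(r)\})\setminus\{r\}\,.
\end{equation}
The top cell carries the form $\omega_{\rm top}=d^{kn}C/(\mathrm{vol}\,GL(k)\,p_{I_1}\cdots p_{I_n})$. More generally, each cell carries a nowhere vanishing top form $\omega_f$, invariant under rescalings of the columns. It has a simple pole with residue $\pm\omega_g$ along each boundary cell $\Pi_g$ of codimension one.

To each $f$ we attach the multivalued form
\begin{equation}\label{Phi}
\Phi_f=\phi_f\,\omega_f\,,\qquad \phi_f=\prod_{r=1}^n\Big(\frac{p_{I_r}}{p_{I_{r+1}}}\Big)^{v_{f(r)}}\,,
\end{equation}
and the quantities
\begin{equation}\label{eigen}
\fs_i^f=v_i-v_{f(i)}\,,\qquad
\Lambda_f(u)=\prod_{i\notin I_1(f)}\Big(1+\frac1{u-v_i}\Big)\,,\qquad
e_f=\prod_{\text{inversions}}(v_{f(i)}-v_{f(j)})\,.
\end{equation}
The first of these is the familiar condition $v^+_{f(i)}=v^-_i$ of \cite{BBR,KLS}.

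The configuration $Z^\circ$ defines the subvariety $X=\{C:CZ^\circ=0\}\cong G(k,n-m)$. By \emph{generic} we mean that $Z^\circ$ has rank $m$ and that $X$ meets all cells transversally. By Kleiman's theorem this holds on a dense open set. Then
\begin{equation}
X_f=X\cap\Pi_f
\end{equation}
is either empty or smooth and affine of dimension $d_f=k(n-k-m)-\ell(f)$. Let $H_{d_f}(X_f,\phi_f)$ be the homology of compact cycles equipped with branches of $\phi_f$. A class $\gamma$ defines a holomorphic germ
\begin{equation}\label{period}
\Psi_{f,\gamma}=\int_\gamma\Phi_f\,\Delta\,,\qquad \Delta=\delta^{mk|mk}(CW)\,.
\end{equation}
Here the bosonic delta functions mean the Poincar\'e residue along $CZ=0$, and $\gamma$ is carried along as $Z$ moves away from $Z^\circ$.

We call $v$ \emph{non-resonant} if $v_i-v_j\notin\Z$ for $i\neq j$. We call it \emph{admissible} if it is non-resonant or lies in a sufficiently small neighborhood of $0$, which may depend on $n,k,m$ and $Z^\circ$. We claim the following.
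\begin{itemize}
\item[(A)] \emph{For every $v$ the space $\cV$ is finite-dimensional. The integral \eqref{period} solves \eqref{problem} with eigenvalues $(\fs^f,\Lambda_f)$, and no other eigenvalues occur.}
\item[(B)] \emph{Let $v$ be admissible. The eigenvalues of a non-zero solution of \eqref{problem} are $(\fs^f,\Lambda_f)$ for exactly one $f$ with $e_f\neq0$. For every $f$ with $e_f\neq0$, the map $\gamma\mapsto\Psi_{f,\gamma}$ is an isomorphism}
\begin{equation}\label{main}
H_{d_f}(X_f,\phi_f)\;\cong\;\{\text{solutions of \eqref{problem} with eigenvalues }(\fs^f,\Lambda_f)\}\,.
\end{equation}
\item[(C)] \emph{For non-resonant $v$ the space $\cV$ is the direct sum of the spaces \eqref{main} over all $f$, and their dimensions are $(-1)^{d_f}\chi(X_f)$.}
\end{itemize}
For $v=0$ only the top cell has $e_f\neq0$. Hence the undeformed Yangian invariants form the ordinary homology group $H_{k(n-k-m)}(X_{\rm top},\C)$.

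The idea of the proof is the following. The level-one equations define a $\cD$-module on $G$, which turns out to contain exactly one layer for each cell. For each $f$ we find a polynomial $z_f$ in the operators of \eqref{problem} which converts an arbitrary solution, whose deepest non-zero layer is $f$, into an integral over $\Pi_f$. On an eigenvector $z_f$ acts as a number, so the eigenvector is itself such an integral. We use standard facts on algebraic $\cD$-modules as presented in \cite{HTT}.

\subsection{The Monodromy on the Gra\ss mannian}

Let $S\subset V=\C^n$ be the column space of $C^T$ and let $Q=V/S$. We regard the cotangent bundle $\Omega^1=\Hom(Q,S)$ as a bundle of $n\times n$ matrices. It lies in the bundle $\cJ$ of matrices $\alpha$ which vanish on $S$ and act on $Q$ by a scalar $\kappa(\alpha)$,
\begin{equation}\label{jet}
0\to\Omega^1\to\cJ\xrightarrow{\ \kappa\ }\cO\to0\,.
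\end{equation}
For a matrix $w$ we denote by $w_+,w_0,w_-$ its strictly upper triangular, diagonal and strictly lower triangular parts. Let $\xi(w)=\sum w_{ij}\xi_{ij}$ be the vector field generating $C^T\to e^{\epsilon w}C^T$, so that $\xi_{ij}=\sum_ac_{aj}\partial/\partial c_{ai}$. For constant matrices $[\xi(w),\xi(w')]=-\xi([w,w'])$. A covector $\zeta$ pairs with $\xi(w)$ to give $\tr(\zeta w)$.

As in \cite{DF0}, we trade operators in $W$ for operators in $C$ by means of $E_{ij}\Delta=\xi_{ij}\Delta$. Consider the $n\times n$ matrix
\begin{equation}
\theta^{AB}_{ij}=\partial_{iA}W_j^B\Delta=\delta_{ij}\delta_{AB}\Delta\pm W_j^B\partial_{iA}\Delta\,.
\end{equation}
It annihilates $S$ because $(CW)\Delta=0$, and the last term has image in $S$ by the chain rule. Thus $\theta^{AB}$ takes values in $\cJ$, with $\kappa(\theta^{AB})=\delta_{AB}\Delta$. The non-trivial terms of \eqref{mono} are multiples of $\partial_{i_1A}E_{i_1i_2}\cdots E_{i_{r-1}i_r}W^B_{i_r}$. We move $W^B$ to the left of the $E$'s using $[E_{ij},W_l^B]=\delta_{jl}W_i^B$ and then act on $\Delta$. This gives
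\begin{equation}\label{transfer}
T_{AB}(u)\Delta=\st_u(\theta^{AB})\,,\qquad
\st_u(\alpha)=\kappa(\alpha)+\sum_{i,j}P_{ij}(u)\circ\alpha_{ij}\,.
\end{equation}
The coefficient of $u^{-r-1}$ in $P_{ij}(u)$ is a polynomial of total degree at most $r$ in the $\xi$'s and $v$'s, and it does not depend on $m$. The coefficient of $u^{-1}$ in $\st_u(\alpha)$ is $\tr\alpha=(n-k)\kappa(\alpha)$, and that of $u^{-2}$ is
\begin{equation}\label{d}
\sd(\alpha)=\sum_{i<j}\xi_{ij}\circ\alpha_{ij}+\sum_i(v_i+n-i)\alpha_{ii}\,.
\end{equation}

For a local section $\alpha$ of $\Omega^1$, the first order operator $\sd(\alpha)$ has the vector field $a(\alpha)=\xi(\alpha_+)$ as its leading part. These vector fields span the tangent spaces of the cells. Indeed, at a point $x\in\Pi_f$ the annihilator of the image of $a_x$ is $\{\zeta:\zeta_-S\subset S\}$. For such $\zeta$ the matrices $\zeta_-$ and $\zeta_--\zeta$ agree on $S$ and on $Q$. So the upper triangular matrix $\zeta_--\zeta$ is nilpotent, and $\zeta_0=0$. The same reasoning applies to $\ker a_x=\{\zeta:\zeta_+S\subset S\}$, and the two spaces therefore coincide. Moreover, the image of $a_x$ contains the directions of the diagonal torus. Up to these directions, $a$ is the map $\alpha\mapsto\frac12\xi(\alpha_+-\alpha_-)$ defining the standard Poisson structure on $G$. The torus orbits of the symplectic leaves of that structure are the projected open Richardson varieties \cite[Theorem 0.4]{GY}, which are the cells $\Pi_f$ \cite{KLSp}. Hence
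\begin{equation}\label{normal}
\coker a_x=N_x\,,\qquad \ker a_x=N_x^*\,,
\end{equation}
where $N_x$ is the normal space of $\Pi_f$ at $x$.

Next we check that the forms \eqref{Phi} solve the equations \eqref{d}. Differential operators act on top forms from the right, a vector field acting by minus its Lie derivative. Let $\nabla_f$ be the direct image on $G$ of the right $\cD$-module $\cO_{\Pi_f}\Phi_f$. Its sections are densities supported on $\Pi_f$, with arbitrary normal derivatives and arbitrary poles on the boundary.

Let $\alpha\in\Omega^1$. Let $D_r$ be the projector on the first $r-1$ coordinates, and let $\alpha^{(r)}$ be the lower triangular part of $\alpha$, including the diagonal, for the ordering $r,r+1,\dots,r-1$. Then $\alpha_+=\alpha-\alpha^{(r)}+[D_r,\alpha]$. The first term annihilates $C^T$. The second acts on the lexicographically first minor through its diagonal only. The third preserves $S$, with trace $-\tr(\alpha D_r)$ there. On $\Pi_f$ we thus have
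\begin{equation}\label{minor}
\xi(\alpha_+)\log p_{I_r}=-\sum_{i\in I_r}\alpha_{ii}-\sum_{i<r}\alpha_{ii}\,.
\end{equation}
On the top cell the sum over $r$ is $-\sum_i(n-i)\alpha_{ii}$, because $\tr\alpha=0$. This says that $\omega_{\rm top}\sd(\alpha)=0$ at $v=0$. Since $a(\alpha)$ is tangent to all cells, this equation is inherited by the residues $\omega_f$. From \eqref{minor} and \eqref{necklace} we also get $\xi(\alpha_+)\log\phi_f=\sum_iv_i\alpha_{ii}$, which accounts for the $v$-dependence of \eqref{d}. Finally, $\phi_f$ has degree $v_{f(i)}-v_i$ in column $i$. Altogether,
\begin{equation}\label{levelone}
\Phi_f\,\sd(\alpha)=0\quad\text{for}\quad\alpha\in\Omega^1\,,\qquad \Phi_f\,\xi_{ii}=\fs^f_i\,\Phi_f\,.
\end{equation}
In appendix~\ref{app:eigen} we extend this to the full monodromy,
\begin{equation}\label{alllevels}
\Phi_f\,\st_u(\alpha)=\Lambda_f(u)\,\Phi_f\,\kappa(\alpha)\quad\text{for}\quad\alpha\in\cJ\,.
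\end{equation}
These identities are the integrand version of the invariance found in \cite{KLS,BdLR}. The rest of the paper is concerned with the converse.

\subsection{The Module of Level-one Equations}\label{sec:module}

Our main object is the right $\cD$-module
\begin{equation}
\cM=\cD/\sd(\Omega^1)\cD\,.
\end{equation}
We write $\cM[v]$ and $\nabla_f[v]$ when the $v_i$ are treated as polynomial variables.

The operators \eqref{d} close under commutation. For matrix-valued functions one computes $[\sd(\alpha),\sd(\beta)]=\sd(\{\alpha,\beta\})$ with
\begin{equation}\label{bracket}
\{\alpha,\beta\}=\xi(\alpha_+)\beta-\xi(\beta_+)\alpha-[\alpha_+,\beta_+]+[\alpha-\alpha_+,\beta-\beta_+]\,.
\end{equation}
If $\alpha$ is a section of $\cJ$ with constant $\kappa(\alpha)$, then $GL(n)$ covariance gives
\begin{equation}\label{covariance}
\xi(w)\alpha\equiv[w,\alpha]\pmod{\Omega^1}\,.
\end{equation}
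For such $\alpha$ and for $\beta\in\Omega^1$ it follows that $\{\alpha,\beta\}\equiv[\alpha,\beta]\equiv0$. In particular $\Omega^1$ is a Lie algebroid, and we may form its Chevalley-Eilenberg complex
\begin{equation}\label{K}
K:\qquad\cdots\to\Omega^2\otimes\cD\to\Omega^1\otimes\cD\xrightarrow{\ \sd\ }\cD\,.
\end{equation}
We filter it by $F_jK_p=\Omega^p\otimes F_{j-p}\cD$, where $F$ is the order of a differential operator. The associated graded complex is the Koszul complex of the symbols $a(\alpha)$ on $T^*G$. By \eqref{normal} these $\dim G$ functions cut out the union of the conormal bundles of the cells, which has dimension $\dim G$. They therefore form a regular sequence. Consequently $\cM$ is holonomic, $K$ resolves $\cM$, each $F_jK$ resolves $F_j\cM$, and $\gr\cM=\Sym(\coker a)$ is independent of $v$.

Because of \eqref{levelone} there are maps $\pi_f:\cM\to\nabla_f$ with $\pi_f(1)=\Phi_f$. We claim that together they are injective as long as $v$ is a variable,
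\begin{equation}\label{embedding}
\cM[v]\hookrightarrow\bigoplus_f\nabla_f[v]\,.
\end{equation}
The argument is similar to the one for the lower-upper scheme in \cite{Knutson}. Give the $v_i$ degree one and view $v$ as a diagonal matrix. The symbol of $\sd(\alpha)$ is now $\tr(\alpha Y)$ with $Y=\zeta_-+v$. These symbols define the subscheme $\mathcal Y=\{YS\subset S\}$ of $T^*G\times\C^n$. Over $\Pi_f$ the equations say that $\zeta$ restricts to $-d\log\phi_f$ on $T\Pi_f$. So $\mathcal Y$ has one component of dimension $\dim G+n$ for each $f$, and it is a local complete intersection.

It is smooth wherever the $v_i$ are distinct. To see this, suppose that the differential of $\tr(\beta Y)$ vanishes at such a point for some $\beta\in\Omega^1$. Varying $\zeta$ shows that $\beta\in\ker a$, so $\beta_0=0$. Conjugating $S,\zeta,\beta$ by $e^{\epsilon w}$ for arbitrary $w$ then gives
\begin{equation}
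[\beta_-,Y]+[\beta_+,Y-\zeta]=0\,.
\end{equation}
The two terms are strictly lower and strictly upper triangular, so both vanish. The matrices $Y$ and $Y-\zeta$ agree on $S$ and $Q$, and so both have the distinct eigenvalues $v_i$. They commute with no non-zero nilpotent matrix, whence $\beta=0$.

A generically smooth local complete intersection is reduced. Now let $P\in\cD[v]$ annihilate every $\Phi_f$. Taking the terms of highest degree in $v$ and in the normal derivatives, we see that the symbol of $P$ vanishes on every component of $\mathcal Y$. It thus lies in the ideal generated by the symbols of the $\sd(\alpha)$. Induction on the degree shows $P\in\sd(\Omega^1)\cD[v]$, which proves \eqref{embedding}.

By \eqref{levelone}, \eqref{alllevels} and \eqref{embedding}, left multiplication by $\xi_{ii}$ defines an endomorphism $\hat\fs_i$ of $\cM[v]$. Likewise there is a series of endomorphisms $\hat\Lambda(u)$, given locally by left multiplication by $\st_u(\alpha)$ for any $\alpha$ with $\kappa(\alpha)=1$. It satisfies
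\begin{equation}\label{Lambdahat}
[\st_u(\alpha)]=\hat\Lambda(u)[\kappa(\alpha)]\quad\text{in }\cM[v]\quad\text{for all}\quad\alpha\in\cJ\,.
\end{equation}
These endomorphisms generate a commutative $\C[v]$-algebra $\cA$. An element $z\in\cA$ acts on the summand $f$ in \eqref{embedding} by a polynomial $z(f)\in\C[v]$, obtained by substituting \eqref{eigen}. Near a point $x$ we have $\prod_g(z-z(g))=0$, where $g$ runs over the cells with $x\in\overline\Pi_g$. This relation persists when $v$ is specialized. So the joint eigenvalues of $\cA$ on $\cM$ near $x$ are among the $(\fs^g,\Lambda_g)$ for these $g$.

\subsection{Filtration by Positroid Cells}\label{sec:filtration}

From now on let $v$ be admissible. We first show that for $x\in\Pi_f$
\begin{equation}\label{fibre}
\mathrm{Tor}^{\cO}_p(\cM,\C_x)=\begin{cases}\C&\text{for}\quad p=\ell(f)\,,\\0&\text{otherwise}\,.\end{cases}
\end{equation}
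The left side is the homology of $K\otimes_\cO\C_x$. The associated graded of this complex is the Koszul complex of the linear map $a_x$. By \eqref{normal} its homology is
\begin{equation}\label{E1}
\textstyle\bigwedge^pN_x^*\otimes\Sym N_x\,.
\end{equation}
We will use a symmetry to isolate one line in this space.

The coordinate flag of $V$ and the opposite flag each induce a complete flag on $S$ and on $Q$. Any two flags have a common adapted basis. Choose such bases for $S$ and $Q$, and lift the latter to $V$ in two ways. This gives bases $b_i^+$ and $b_i^-$ of $V$. The first is adapted to the coordinate flag, and the second is, in some order, adapted to the opposite flag. For $k$ values of $i$ we have $b_i^+=b_i^-\in S$, and for the others $b_i^+\equiv b_i^-$ modulo $S$. Given integers $t_1,\dots,t_n$ and $\kappa_0$, define
\begin{equation}
R^+b_i^+=t_ib_i^+\,,\qquad
R^-b_i^-=\begin{cases}t_ib_i^-&\text{if}\quad b_i^-\in S\,,\\(t_i-\kappa_0)b_i^-&\text{otherwise}\,.\end{cases}
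\end{equation}
Both matrices preserve $S$. The first is upper triangular with diagonal $t$, the second is lower triangular, and $R^+-R^-\in\cJ_x$. Extend $R^+-R^-$ to a local section $\alpha$ of $\cJ$ with $\kappa(\alpha)=\kappa_0$, and set
\begin{equation}\label{rho}
\rho=\sd(\alpha)+\xi(t)\,.
\end{equation}
The vector field of $\rho$ equals $\xi(R^+)=0$ at $x$. For $\beta\in\Omega^1$ we have $[\rho,\sd(\beta)]=\sd(\beta')$ with $\beta'=\{\alpha,\beta\}+\xi(t)\beta-[t,\beta]\in\Omega^1$. Extending $\beta\mapsto\beta'$ to $\Omega^p$ as a derivation, we obtain a chain map $\beta\otimes P\mapsto\beta'\otimes P+\beta\otimes\rho P$ of $K$. It lifts the endomorphism $\kappa_0\hat\Lambda^{(2)}+\sum_it_i\hat\fs_i$ of $\cM$, and it preserves the filtration of $K\otimes\C_x$.

To find its action on \eqref{E1}, put $R(\zeta)=[R^+,\zeta_+]+[R^-,\zeta_-]$ for $\zeta\in N_x^*$. Equation \eqref{bracket} shows that $\zeta'=-R(\zeta)$ on $\ker a_x$. From \eqref{covariance} we get, at $x$,
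\begin{equation}
\langle\zeta,[\rho,\xi(w)]\rangle=-\tr(\zeta[R^+,w])-\tr(\zeta_-[w,\alpha])=\tr(R(\zeta)w)\,.
\end{equation}
Thus, up to an overall additive constant, $\rho$ acts on \eqref{E1} by $-R$ on $N_x^*$ and by the transpose of $R$ on $N_x$. The eigenvalues of $R$ are integers. For $t_i=-i$ and $\kappa_0=n$ they are all positive. Indeed, an eigenvector with $\zeta_+\neq0$ has eigenvalue $t_i-t_j$ with $i<j$. An eigenvector $\zeta=\zeta_-\in\Hom(Q,S)$ has eigenvalue $t_i-t_j+n$ for some $i,j$.

For this choice the lowest eigenvalue of $\rho$ on \eqref{E1} occurs only on the line $\bigwedge^{\ell(f)}N_x^*\otimes1$, which therefore survives in the homology of $K\otimes\C_x$. All other eigenvalues exceed it by positive integers. To prove \eqref{fibre} it remains to show that $\rho$ has only one eigenvalue on this homology. By section~\ref{sec:module} its eigenvalues there are among the numbers $\kappa_0\Lambda_g^{(2)}+\sum_it_i\fs_i^g$ with $x\in\overline\Pi_g$. For small $v$ these differ by less than one, and we are done.

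For non-resonant $v$, suppose that the joint eigenvalues of two cells $g$ and $h$ both occur. Using \eqref{rho} with $\kappa_0=0$ and arbitrary $t\in\Z^n$, we find $\fs^g-\fs^h\in\Z^n$. However,
\begin{equation}\label{separate}
\fs^g-\fs^h\in\Z^n\quad\text{and}\quad\overline\Pi_g\cap\overline\Pi_h\neq\emptyset\qquad\Longrightarrow\qquad g=h\,.
\end{equation}
Non-resonance gives $g(i)\equiv h(i)$ modulo $n$. The only remaining possibility is $\{g(i),h(i)\}=\{i,i+n\}$. At a common point of the closures, column $i$ would then both vanish and belong to every basis, which is absurd. This completes the proof of \eqref{fibre}.

We now order the cells totally, writing $g\prec f$ according to the lexicographic order of the words $(i_1,\dots,i_k,f(1),\dots,f(n))$, where $I_1(f)=\{i_1<\dots<i_k\}$. The top cell comes first. Under specialization of $C$ the sets $I_r$ can only increase lexicographically. By \eqref{necklace} the unions $G_{\succeq f}=\bigcup_{g\succeq f}\Pi_g$ and $G_{\succ f}=\bigcup_{g\succ f}\Pi_g$ are therefore closed. Let $\cM_{\succeq f}$ and $\cM_{\succ f}$ be the submodules of sections supported on them.

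Let $j_f$ be the inclusion of $\Pi_f$. The cohomology modules of $j_f^!\cM$ are holonomic, so they are connections on a dense open set. The local analytic flows of the operators $\sd(\alpha)$ with $\alpha\in\Omega^1$ preserve $\cM$ and move points transitively within $\Pi_f$. Hence these modules are connections on all of $\Pi_f$. By \eqref{fibre}, $j_f^!\cM$ is then a single connection of rank one in degree zero. Since $\Pi_f$ is affine, its direct image is also concentrated in degree zero. The local cohomology triangles thus reduce to short exact sequences
\begin{equation}\label{layers}
0\to\cM_{\succ f}\to\cM_{\succeq f}\to j_{f+}j_f^!\cM\to0\,.
\end{equation}

\subsection{Operators Selecting a Cell}\label{sec:z}

We now construct the elements $z_f\in\cA$. They are modeled on the triangular bases of equivariant Schubert calculus \cite{KK}. The coefficient of $u^{-r-1}$ in $\log\Lambda_g(u)$ is $\frac1{r+1}\sum_{i\notin I_1(g)}\big(v_i^{r+1}-(v_i-1)^{r+1}\big)$. Hence $\cA$ contains an element whose value at each $g$ is the power sum $\sum_{i\in I_1(g)}v_i^r$. By the degree bound below \eqref{transfer}, it is locally represented by an operator of total degree at most $r$ in derivatives and $v$'s. We may thus use symmetric polynomials in variables $x_1,\dots,x_k$, which take the values $\{v_i:i\in I_1(g)\}$ at $g$. With $I_1(f)=\{i_1<\dots<i_k\}$ define
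\begin{equation}\label{zf}
z_f=\frac{\det\big(\prod_{b<i_r}(x_s-v_b)\big)_{r,s=1}^k}{\prod_{r<s}(x_s-x_r)}
\prod_{\substack{1\leq i<j\leq n\\ f(i)>f(j)}}\big(v_i-\hat\fs_i-v_{f(j)}\big)\,.
\end{equation}

The first factor is a factorial Schur polynomial. It vanishes at $g$ if, for some $r$, the $r$-th element of $I_1(g)$ is smaller than $i_r$. For $I_1(g)=I_1(f)$ the matrix is triangular, and the factor equals $\prod(v_a-v_b)$ over $b<a$ with $a\in I_1(f)$ and $b\notin I_1(f)$. These pairs correspond to the inversions $(i,j)$ with $j>n$. In the second factor $v_i-\hat\fs_i$ takes the value $v_{g(i)}$. If $I_1(g)=I_1(f)$, then $g(1),\dots,g(n)$ is a rearrangement of $f(1),\dots,f(n)$. If also $g\prec f$, then at the first difference $g(i)=f(j)<f(i)$ for some $j>i$, and the second factor vanishes. We conclude that
\begin{equation}\label{triangular}
z_f(g)=0\quad\text{for}\quad g\prec f\,,\qquad z_f(f)=e_f\,,\qquad \deg z_f\leq\ell(f)\,.
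\end{equation}

By \eqref{embedding} the section $z_f1$ of $\cM[v]$ is supported on $G_{\succeq f}$. On the open set $G'=G\setminus G_{\succ f}$ its only non-zero component is $e_f\Phi_f$. Since $\Phi_f$ generates $\nabla_f[v]$ on $G'$, the assignment $\Phi_f\mapsto z_f1$ defines a homomorphism there. We specialize it to
\begin{equation}\label{iota}
\nabla_f|_{G'}\to\cM_{\succeq f}|_{G'}\,.
\end{equation}

The key point is that this map is non-zero \emph{even when $e_f=0$}. To see this, localize at the generic point of $\Pi_f$, which gives a regular local ring of dimension $\ell=\ell(f)$. The module $F_{\ell-1}\cM$ has the free resolution $F_{\ell-1}K$ of length at most $\ell-1$. By the Auslander-Buchsbaum formula it contains no non-zero element supported on $\Pi_f$. For values of $v$ with $e_f\neq0$ the element $z_f1\in F_\ell\cM$ is non-zero and supported on $\Pi_f$. So its symbol in $F_\ell\cM/F_{\ell-1}\cM$ is non-zero. But this symbol does not depend on $v$, by the degree bound in \eqref{triangular}. Hence $z_f1\neq0$ for all $v$.

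By \eqref{layers} and Kashiwara's equivalence, both sides of \eqref{iota} are simple. So \eqref{iota} is an isomorphism, and it identifies the last term of \eqref{layers} with $\nabla_f$. We arrive at
\begin{equation}\label{key}
0\to\cM_{\succ f}\to\cM_{\succeq f}\xrightarrow{\ q_f\ }\nabla_f\to0\,,\qquad
q_f\circ z_f=\pi_f\,,\qquad \pi_f|_{\cM_{\succeq f}}=e_f\,q_f\,.
\end{equation}
The last identity holds because a map into $\nabla_f$ is determined by its restriction to $G'$, where $z_f1$ generates $\cM_{\succeq f}$.

\section{Classification in Momentum Twistor Space}\label{sec:twistor}

Let $\cN$ be the left $\cD$-module of delta functions on $X$ and their derivatives. The Taylor coefficients of $\Delta$ at $(Z^\circ|0)$ are global sections of $\cN$. A linear functional $\psi$ on $\Gamma(\cN)$ therefore defines a formal power series $\psi(\Delta)$. In appendix~\ref{app:bott} we prove three facts.
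\begin{itemize}
\item[(i)] The map $\psi\mapsto\psi(\Delta)$ is a bijection onto the solutions of the first equation in \eqref{weak}.
\item[(ii)] The Taylor coefficients of the $\theta^{AB}$ with $A\neq B$ span $\Gamma(\Omega^1\otimes\cN)$.
\item[(iii)] $H^q(G,\Omega^p\otimes\cN)=0$ whenever $q\geq1$ and $q\geq p-1$.
\end{itemize}
For a right $\cD$-module $\mathcal R$ put $\sH^j(\mathcal R)=\mathbb H^j(G,\mathcal R\otimes^L_\cD\cN)$. By \eqref{K}, $\sH^j(\cM)$ is the hypercohomology of the complex with $\Omega^p\otimes\cN$ in degree $-p$. By (iii) no higher sheaf cohomology contributes in degrees $0$ and $-1$. Together with (i), (ii) and \eqref{transfer} this gives
\begin{equation}\label{dual}
\sH^0(\cM)=\Gamma(\cN)\big/\sd\,\Gamma(\Omega^1\otimes\cN)\,,\qquad \cV=\sH^0(\cM)^*\,.
\end{equation}
We may read \eqref{Lambdahat} as an equality of two maps $\cJ\otimes\cD\to\cM$ and apply $\sH^0$ to it. In view of \eqref{transfer}, this shows that $T_{AB}(u)$ acts on $\cV$ as the transpose of $\delta_{AB}\hat\Lambda(u)$. Likewise $E_{ii}$ acts as the transpose of $\hat\fs_i$. So the solutions of \eqref{problem} are precisely the joint eigenvectors of $\cA$ in $\sH^0(\cM)^*$.

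By the projection formula and transversality, $\sH^j(\nabla_f)$ is the algebraic de Rham cohomology of $X_f$ in degree $d_f+j$, twisted by $\phi_f$. Since $X_f$ is affine and the connection has regular singularities, we have
\begin{equation}\label{deRham}
\sH^j(\nabla_f)=0\quad\text{for}\quad j>0\,,\qquad \sH^0(\nabla_f)^*=H_{d_f}(X_f,\phi_f)\,.
\end{equation}
We use the same letter for a homomorphism and for the map it induces on $\sH^0$. Differentiation under the integral sign shows that the functional $\gamma\circ\pi_f$ corresponds to the Taylor series of $\Psi_{f,\gamma}$.

None of this used admissibility. The space $\sH^0(\cM)$ is finite-dimensional because $\cM$ and $\cN$ are holonomic. We have $\pi_f\circ z=z(f)\pi_f$ for $z\in\cA$, and the possible eigenvalues were found in section~\ref{sec:module}. This proves (A).

Let us now show that for admissible $v$ and every $f$
\begin{equation}\label{onto}
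\pi_f:\sH^0(\cM)\to\sH^0(\nabla_f)\quad\text{is onto}\,,
\end{equation}
which means that $\Psi_{f,\gamma}=0$ only for $\gamma=0$. From \eqref{key} and \eqref{deRham} we get $\sH^1(\cM_{\succ f})=0$, so the sequence
\begin{equation}\label{exact}
\sH^0(\cM_{\succ f})\to\sH^0(\cM_{\succeq f})\xrightarrow{\ q_f\ }\sH^0(\nabla_f)\to0
\end{equation}
is exact. By the last identity in \eqref{key}, this proves \eqref{onto} whenever $e_f\neq0$. That covers non-resonant $v$, as well as the top cell for small $v$.

At $v=0$ we proceed by induction on $\ell(f)$. If $\ell(f)>0$, then $f(i)>f(i+1)$ for some $i$. Exchanging these two values periodically, which amounts to adding a BCFW bridge, gives a bounded permutation $g$ with $\ell(g)=\ell(f)-1$. By \eqref{necklace}, $f$ and $g$ are the only permutations having the sets $I_r(g)$ for all $r\not\equiv i+1$. Hence
\begin{equation}
\Pi_g\cup\Pi_f=\overline\Pi_g\cap\{p_{I_r(g)}\neq0\ \text{for}\ r\not\equiv i+1\}
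\end{equation}
is affine. It is smooth at the generic point of $\Pi_f$ by normality, and thus everywhere, because the flows of the $a(\alpha)$ are transitive on $\Pi_f$. The residue is a surjection $\nabla_g\to\nabla_f$ sending $\omega_g$ to $\pm\omega_f$. Its kernel is the direct image of the canonical bundle of $\Pi_g\cup\Pi_f$. For this kernel $\sH^1=H^{d_g+1}(X_g\cup X_f)=0$, since $X_g\cup X_f$ is smooth and affine of dimension $d_g$. So \eqref{onto} for $g$ implies \eqref{onto} for $f$.

To pass to small $v$, note that $X_f$ is homotopy equivalent to a finite cell complex of dimension at most $d_f$. Thus $H_{d_f}(X_f,\phi_f)$ is the kernel of a boundary matrix which depends continuously on $v$. At $v=0$ this matrix, supplemented by finitely many Taylor coefficients of \eqref{period}, is injective on chains of degree $d_f$. Injectivity is an open condition, and \eqref{onto} follows.

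We can now prove (B). Let $\psi\in\sH^0(\cM)^*$ be a non-zero joint eigenvector. Let $f$ be the last cell for which $\psi$ does not vanish on the image of $\sH^0(\cM_{\succeq f})$. By \eqref{exact} its pullback to $\sH^0(\cM_{\succeq f})$ is $\gamma\circ q_f$ for some $\gamma\neq0$. If $\mu$ is the eigenvalue of $z_f$ on $\psi$, then \eqref{key} yields
\begin{equation}
\mu\,\psi=\psi\circ z_f=\gamma\circ q_f\circ z_f=\gamma\circ\pi_f\,.
\end{equation}
The right side is non-zero by \eqref{onto}. Hence $\mu\neq0$ and $\psi(\Delta)=\Psi_{f,\gamma/\mu}$. In particular $\psi$ has the eigenvalues of $f$, and $e_f=\mu\neq0$. Two cells $g\prec f$ with $e_f\neq0$ have different eigenvalues, since $z_f$ separates them. So $f$ is unique, and \eqref{main} is surjective. It is injective by \eqref{onto}.

Finally let $v$ be non-resonant, so that all $e_f\neq0$. The eigenspaces \eqref{main} are independent, and \eqref{exact} bounds $\dim\cV$ by the sum of their dimensions. This gives the direct sum in (C).

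For the dimension formula, suppose that $\nabla_f$ has a non-zero quotient $\mathcal R$ supported on the boundary of $\Pi_f$. By \eqref{key} the map $\pi_f:\cM\to\nabla_f$ is onto. So $\mathcal R$ is generated by the image $\Phi$ of $\Phi_f$. Its characteristic variety lies in that of $\cM$, so its support is a union of cells. Near a generic point $x$ of a cell $\Pi_g$ which is open in the support, $\mathcal R$ is the direct image of a connection $\mathcal E$ on $\Pi_g$. Filtering by the number of normal derivatives gives the layers $\mathcal E\otimes\Sym^jN$.

Take the operator \eqref{rho} at $x$ with $\kappa_0=0$. As its vector field vanishes at $x$, it acts on the fibre $\mathcal E_x\otimes\Sym^jN_x$ by a scalar independent of $\mathcal E$, plus an operator with integer eigenvalues. Evaluating on $\Phi_g\in\nabla_g$ shows that the scalar is $\sum_it_i\fs_i^g$. On the leading term of $\Phi$, however, $\rho$ acts by $\sum_it_i\fs_i^f$. Thus $\fs^f-\fs^g\in\Z^n$, contradicting \eqref{separate}.

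Hence $\nabla_f$ is the minimal extension of its connection. The same holds for $-v$, so by duality the $!$- and $*$-extensions coincide. Restriction to $X$ is non-characteristic and preserves this property. The twisted cohomology of $X_f$ therefore agrees with its compactly supported version. As $X_f$ is smooth and affine, both are concentrated in degree $d_f$. The Euler characteristic of a rank one local system is $\chi(X_f)$, and (C) follows.

\section{Sample Solution Spaces}\label{sec:examples}

We set $m=4$ throughout. The first two examples serve as checks against known formulas.

\subsection{n=5, k=1}
For $k=1$ and the top cell we have $\phi_{\rm top}=\prod_ic_i^{-\fs_i}$ with $\fs_i=v_i-v_{i+1}$. For $n=5$ the variety $X$ is a point of the top cell. So there is exactly one invariant, the deformed five-bracket of \cite{FLS}.

\subsection{n=6, k=1}
Here $X_{\rm top}$ is a sphere with six punctures. At $v=0$ its first homology has dimension five. We recover the six five-brackets, subject only to the six-term identity. For non-resonant $v$ the top cell contributes $-\chi(X_{\rm top})=4$ invariants, which are of the Lauricella type found in \cite{FLS}. Each puncture contributes one further invariant with different representation labels.

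The intermediate cases show the role of $e_f$. The puncture $c_6=0$ has $f=(2,3,4,5,7,6)$ and $e_f=v_1-v_6$. For small $v$ with $v_1=v_6$ this cell drops out of (B). Precisely then the top cell integrand has a simple pole at $c_6=0$, and the missing invariant reappears as the integral around this pole.

For general $n$, $X_{\rm top}$ is the complement of $n$ generic hyperplanes in $\mathbb P^{n-5}$. It carries $\binom{n-1}{4}$ invariants at $v=0$ and $\binom{n-2}{3}$ for non-resonant $v$.

\subsection{n=8, k=2}
This is the first case in which $X$ is not a projective space. We view $X=G(2,4)$ as the space of lines in $\mathbb P^3$. The eight columns of $C$ then correspond to eight generic points. A column vanishes when the line passes through its point. A block of columns is parallel when the line is coplanar with the corresponding points. A cell is specified by its vanishing columns and by blocks of parallel columns which are consecutive among the remaining ones. Blocks of size four or more, and blocks of size three together with a vanishing column, miss $X$. The non-empty intersections are as follows.
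\begin{center}
\begin{tabular}{cccclc}
$\ell(f)$&zero columns&block sizes $>1$&cells&$X\cap\overline\Pi_f$&$\chi$\\\hline
0&0&--&1&$G(2,4)$&6\\
1&0&2&8&quadric cone&5\\
2&0&2,2&20&$\mathbb P^1\times\mathbb P^1$&4\\
2&0&3&8&$\mathbb P^2$&3\\
2&1&--&8&$\mathbb P^2$&3\\
3&0&2,2,2&16&conic&2\\
3&0&3,2&32&$\mathbb P^1$&2\\
3&1&2&56&$\mathbb P^1$&2\\
4&0&2,2,2,2&2&two points&2\\
4&0&3,2,2 or 3,3&$24+12$&point&1\\
4&1&2,2&112&point&1\\
4&2&--&28&point&1
\end{tabular}
\end{center}
The M\"obius function of the Bruhat order is the sign of the length difference \cite{BB}. Inclusion-exclusion therefore gives
\begin{equation}
\chi(X_{\rm top})=6-40+128-208+180=66\,.
\end{equation}
For non-resonant $v$ there are thus exactly $66$ independent eight-point N$^2$MHV invariants with the top cell labels $\fs_i=v_i-v_{i+2}$.

\section{Summary and Outlook}\label{sec:summary}

We have shown that the integrands attached to permutations in \cite{KLS,BdLR}, written in the form \eqref{Phi}, exhaust the Yangian invariants at generic momentum twistors for admissible spectral parameters. A permutation does not label a single invariant, but the whole homology group \eqref{main}. In particular, any undeformed solution of \eqref{problem}, algebraic or not, is the top cell integral over a unique homology class. Every formal power series solution converges.

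Three questions lie outside our result. First, for resonant $v$ away from the origin we have proved only (A). Second, the monodromy condition includes the level-one hypercharge symmetry of \cite{BS} and its higher analogues. By (C) these impose no further restriction for non-resonant $v$, but we have not determined whether they can be dropped at $v=0$. Third, we have not treated distributions supported on special kinematics, nor the compact representations of \cite{FKKS,KLS}. The module $\cM$ does not depend on $Z^\circ$, so it may also be useful for the distributional case.

\appendix

\section{Superconformal Invariants and a Vanishing Theorem}\label{app:bott}

Here we prove the facts (i)--(iii) of section~\ref{sec:twistor}. The first is a formal version of the Penrose transform. Write $V=V_0\oplus\C^m$ with $X=G(k,V_0)$. On $X$ we have $Q=Q_0\oplus\C^m$ with $Q_0=V_0/S$, and the normal bundle is $S^*\otimes\C^m$. Filtering $\cN$ by the number of normal derivatives gives
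\begin{equation}\label{grN}
\gr_j\cN=\cO_X(m)\otimes\Sym^j(S^*\otimes\C^m)\,,\qquad \cO(1)=\textstyle\bigwedge^kS^*\,.
\end{equation}
We use the Borel-Weil-Bott theorem in the following form \cite{Weyman}, where $\Sch$ denotes a Schur functor. Let $w=(\alpha,\beta)$ be the concatenation of two non-increasing weights. The bundle $\Sch_\alpha S^*\otimes\Sch_\beta Q_0^*$ has cohomology in at most one degree, namely the number of pairs $r<s$ with $w_r-r<w_s-s$. If $w$ is non-increasing, its space of sections is the irreducible module $\Sch_wV_0^*$. In particular, $F(V_0^*)\to\Gamma(X,F(S^*))$ is onto for every polynomial functor $F$.

The coefficients of $\Delta$ in the $\eta$'s are products of $m$ minors. Each derivative in $Z$ supplies, at leading order, a section of $S^*\otimes\C^m$ from $V^*\otimes\C^m$. Hence the Taylor coefficients of order $j$ in $Z-Z^\circ$ surject onto
\begin{equation}\label{count}
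\Gamma(\gr_j\cN)=\bigoplus_{|\mu|=j}\Sch_{\mu+(m^k)}V_0^*\otimes\Sch_\mu\C^m\,,
\end{equation}
where $\mu$ has at most $\min(k,m)$ rows. By induction, the coefficients of order at most $j$ span $\Gamma(F_j\cN)$, and $\dim\Gamma(F_j\cN)=\sum_{i\leq j}\dim\Gamma(\gr_i\cN)$. So the $j$-jet of $\psi(\Delta)$ is equivalent to the restriction of $\psi$ to $\Gamma(F_j\cN)$. By \eqref{transfer}, $\psi(\Delta)$ solves the level-zero equations. To prove (i) it suffices to show that the $j$-jets of all level-zero solutions span a space of dimension at most $\dim\Gamma(F_j\cN)$.

These equations read $\sum_iW_i^B\partial_{iA}\Psi=-(-1)^{|A|}k\,\delta_{AB}\Psi$. They are $GL(n)$ invariant, so we may assume that the first $m$ rows of $Z^\circ$ form the unit matrix and that the others vanish. Split $W=(W',W'')$ accordingly. The equations with bosonic $B$ can be solved for all derivatives in $W'$, in terms of operators which do not lower the order in $Z-Z^\circ$. Hence the $j$-jet of $\Psi$ is determined by the $j$-jet of its restriction to $W'=(1|0)$. The equations with fermionic $B$ restrict to this slice. They say that the restriction is annihilated by the operators $\sum\eta''\partial_{Z''}$, and that it transforms as $\det^k$ under the fermionic $GL(m)$.

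By Howe duality \cite{CW}, the polynomials in $W''$ decompose as $\bigoplus_\lambda\Sch_\lambda\C^{n-m}\otimes\Sch_\lambda\C^{m|m}$, where $\lambda_{m+1}\leq m$ and the second factors are irreducible $\mathfrak{gl}(m|m)$ modules. In such a factor the kernel of the $\sum\eta''\partial_{Z''}$ is an irreducible module of the even subalgebra. Its fermionic highest weight consists of the first $m$ column lengths of $\lambda$. Its bosonic highest weight is the diagram $\mu$ left after deleting these columns. The condition $\det^k$ forces $\lambda=\mu+(m^k)$, where $\mu$ has at most $\min(k,m)$ rows. In bosonic degree $j$ we obtain exactly the dimension of \eqref{count}. This proves (i).

For (ii) take two different fermionic indices $A,B$, which is possible as $m\geq2$. The fermionic part of $\theta^{AB}$ factorizes over the $m$ fermionic indices. The coefficients of $\partial_{iA}\delta^k(C\eta^A)$ are the sections of $S(1)=\bigwedge^{k-1}S^*$ coming from $\bigwedge^{k-1}V^*$. Those of $\eta^B_j\delta^k(C\eta^B)$ are the sections of $Q^*(1)$ coming from $\bigwedge^{k+1}V^*$. The other indices give minors. Now
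\begin{equation}
\Omega^1\otimes\gr_j\cN=F(S^*)\otimes\big(Q_0^*(1)\oplus\cO(1)^{\oplus m}\big)\,,\qquad
F(S^*)=S(1)\otimes\cO(m-2)\otimes\Sym^j(S^*\otimes\C^m)\,,
\end{equation}
where $F$ is a polynomial functor. The leading terms of the Taylor coefficients span the image of $F(V^*)\otimes\bigwedge^{k+1}V^*$. This image contains all sections of $F(S^*)\otimes\cO(1)^{\oplus m}$, as before. For a summand $\Sch_\alpha S^*$ of $F(S^*)$, the map $\Sch_\alpha V_0^*\otimes\bigwedge^{k+1}V_0^*\to\Gamma(\Sch_\alpha S^*\otimes Q_0^*(1))$ is non-zero and equivariant. Its target is irreducible, so it is onto. Induction on $j$ proves (ii).

For (iii) use $\Omega^p=\bigoplus_{|\lambda|=p}\Sch_\lambda S\otimes\Sch_{\lambda'}Q^*$, where $\lambda'$ is the transposed diagram. By \eqref{grN}, a summand $\Sch_\alpha S^*\otimes\Sch_\beta Q_0^*$ of $\Omega^p\otimes\gr\cN$ coming from $\lambda$ satisfies $\alpha_{k+1-i}\geq m-\lambda_i$ and $\beta_j\leq\lambda'_j$. Its cohomological degree $q$ counts the pairs $(i,j)$ with $\alpha_{k+1-i}+i+j-1<\beta_j$. Such a pair obeys
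\begin{equation}
\lambda_i+\lambda'_j-i-j+1>m\geq2\,,
\end{equation}
so it is a box of $\lambda$ with hook length greater than two. A diagram with at least two boxes has at least two boxes of hook length at most two. Hence $q\geq1$ implies $q\leq p-2$. Since cohomology commutes with the direct limit over the filtration, (iii) follows.

\section{Eigenvalue of the Monodromy}\label{app:eigen}

Here we derive \eqref{alllevels}. Neither side depends on $m$, so in this appendix we may take $m\geq k+2$. Put $I=I_1(f)$ and work in the chart $p_I=1$, which contains $\Pi_f$. Its coordinates are $c_{ij}$ with $i\in I$, $j\notin I$, and $\Delta=\prod_{i\in I}\delta^{m|m}(W_i+\sum_jc_{ij}W_j)$.

Let $\mathcal P$ be the supercommutative polynomial ring in the $\partial_{iA}$ with $i\in I$ and the $W_j^A$ with $j\notin I$. Differential operators in $C$ and $W$ generate from $\Delta$ the module $\cO\otimes\mathcal P\Delta$, in which $\partial_{c_{ij}}\Delta=E_{ji}\Delta$. Its tensor product with $\nabla_f[v]$ over $\cD$ is therefore $\nabla_f[v]\otimes_{\C[\partial_c]}\mathcal P$, where $\partial_{c_{ij}}$ acts on $\mathcal P$ as multiplication by $E_{ji}$. Consider the element $\Xi=\Phi_f\otimes1$.

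The bundle $\cJ$ has a frame $\alpha^0,\alpha^{ij}$ dual to $\kappa$ and to the matrix entries $(i,j)$ with $i\in I$, $j\notin I$. The $\alpha^{ij}$ span $\Omega^1$. By \eqref{transfer},
\begin{equation}\label{TXi}
T_{AB}(u)\Xi=\delta_{AB}\,\Phi_f\st_u(\alpha^0)\otimes1+\sum_{i,j}\Phi_f\st_u(\alpha^{ij})\otimes\partial_{iA}W_j^B\,.
\end{equation}
Coefficients of monomials involving only two fixed bosonic indices $A,B$ can be read off uniquely from such an expression. Indeed, choose $k$ further bosonic indices $D_i$, $i\in I$. Substitute $\partial_{iD_i}\mapsto1$ and $W_j^{D_i}\mapsto\partial_{c_{ij}}-W_j^A\partial_{iA}-W_j^B\partial_{iB}$, and send all other variables with an index different from $A,B$ to zero. This is a $\C[\partial_c]$-linear ring map from $\mathcal P$ onto the polynomial ring over $\C[\partial_c]$ in the variables with indices $A,B$.

For distinct bosonic indices $A,B,D$ the Yangian relations \cite{Molev} give
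\begin{equation}
[T^{(2)}_{AB},T^{(r)}_{BD}]=-T^{(r+1)}_{AD}-T^{(1)}_{BB}T^{(r)}_{AD}+T^{(r)}_{BB}T^{(1)}_{AD}\,.
\end{equation}
By \eqref{levelone} and \eqref{TXi} the off-diagonal bosonic entries of $T^{(1)}$ and $T^{(2)}$ annihilate $\Xi$. By induction so do those of every $T^{(r)}$. Hence $\Phi_f\st_u(\alpha^{ij})=0$.

It remains to compute $T_{AA}(u)\Xi$ for bosonic $A$, modulo the variables of $\mathcal P$ with index $A$. Expand \eqref{mono} as a sum over index sequences $A=A_0,A_1,\dots,A_n=A$. For a non-constant sequence let $l$ be the last site with $A_{l-1}\neq A$. The operator $W_l^A$ at this site commutes with all the other factors, so we apply it first. On $\Pi_f$ the matrix $C$ is in echelon form, i.e.\ $\Phi_fc_{ij}=0$ for $j<i$. Therefore $W_l^A\Xi$ is a sum of multiples of variables $W_j^A$ with $j\geq l$ and $j\notin I$. At a site $j>l$ the factor is $1+\partial_{jA}W_j^A/(u-v_j)$, which preserves divisibility by $W_j^A$. All remaining factors commute with $W_j^A$. So non-constant sequences do not contribute.

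In the constant sequence, $\partial_{iA}W_i^A$ reduces to $0$ for $i\in I$, while $\partial_{jA}W_j^A=1+W_j^A\partial_{jA}$ reduces to $1$ for $j\notin I$. The result is $\Lambda_f(u)\Xi$. Comparing with \eqref{TXi} gives $\Phi_f\st_u(\alpha^0)=\Lambda_f(u)\Phi_f$, which completes the proof of \eqref{alllevels}.

\end{document}
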